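\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
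\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\vG}{{}^{\vee}G}
\newcommand{\vM}{{}^{\vee}M}
\newcommand{\vP}{{}^{\vee}P}
\newcommand{\vT}{{}^{\vee}T}
\newcommand{\vfg}{{}^{\vee}\fg}
\newcommand{\vfm}{{}^{\vee}\fm}
\newcommand{\vfu}{{}^{\vee}\fu}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\mic}{\mathrm{mic}}

\title[Contracting slices and Arthur packets]
{Contracting Slices and the Support Equality for Real Arthur Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams--Ionov--Mason-Brown--Vogan conjectured, and Yang proved, that a real
Arthur packet consists of exactly the constituents of the representations
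induced from the unipotent packet in its Jordan decomposition. We give a
short proof that yields both inclusions together. The torus of the Arthur
$SL_2$ contracts an explicit normal slice in the ABV space, so the
microlocal multiplicity is computed by compactly supported cohomology of a
half-space in that slice. Base change shows that this cohomology is
unchanged by convolution to a positive translate of the parameter, where
the equality is known. Neither singular-support estimates nor the
three-parabolics theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider an extended group $(G^\Gamma,\mathcal W)$, an $E$-group
$(\vG^\Gamma,\mathcal S)$ for it whose second invariant is $z$, and an
Arthur parameter $\psi\colon W_\RR\times SL_2(\CC)\to\vG^\Gamma$. We use
two elements of the Arthur $\mathfrak{sl}_2$,
\[
 e=d\psi\begin{pmatrix}0&1\\0&0\end{pmatrix},
 \qquad
 h=d\psi\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
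\]

In a Jordan decomposition of $\psi$ \cite[Definition~4.1.1]{AIMV26}, the
group $\vM_1$ is the centralizer of $\psi(\RR_{>0})$ in $\vG$, and
$\vfm_2$ and $\vfu_2$ are the zero and positive parts of the grading of
$\vfm_1$ by $\psi(S^1)$. Dual to these are a real parabolic
$Q_1=M_1U_1\subset G$ and a $\theta$-stable parabolic
$Q_2=M_2U_2\subset M_1$. The parameter $\psi$ factors through a unipotent
parameter $\psi_2$ for $\vM_2^\Gamma$. Cohomological induction followed by
real parabolic induction, both normalized as in
\cite[Sections~2.5--2.6]{AIMV26}, is a map of Grothendieck groups
\[
 R=R_{\fq_1}^{\fg}R_{\fq_2}^{\fm_1}\colon
 K\Pi^{z_2}(M_2^\Gamma)\longrightarrow K\Pi^z(G^\Gamma),
 \qquad z_2=z\,z(\rho_{\fu_1})z(\rho_{\fu_2}),
\]
where $z(\rho_\fu)=(2\rho_\fu)^\vee(-1)$. Denote by $[V:\pi]$ the
coefficient of an irreducible $\pi$ in a virtual representation $V$, and by
$[V]$ the set of $\pi$ with $[V:\pi]\neq0$. For a set of virtual
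representations, $[\,\cdot\,]$ is the union of these supports.

\begin{theorem}\label{thm:main}
For every Arthur parameter $\psi$ and every Jordan decomposition of $\psi$,
\begin{equation}\label{eq:main}
 \Pi^z(G^\Gamma)^{\mic}_\psi
 =\left[R_{\fq_1}^{\fg}R_{\fq_2}^{\fm_1}
   \Pi^{z_2}(M_2^\Gamma)^{\mic}_{\psi_2}\right].
\end{equation}
\end{theorem}

The inclusion $\subseteq$ is due to Adams--Ionov--Mason-Brown--Vogan, who
conjectured the equality
\cite[Theorem~4.6.1(iii) and Conjecture~4.6.5]{AIMV26}.\footnote{Our
numbered references to \cite{AIMV26} follow the numbering and formulations
quoted in \cite{Yan26}.} The inclusion $\supseteq$ is due to Yang
\cite{Yan26}. Both proofs translate $\psi$ into the good range, where
\eqref{eq:main} is known, and study the convolution functor $I$ between the
two ABV spaces. The difficulty is that $I$ is a nonproper direct image,
whose microlocal behavior may receive contributions from the boundary. The
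earlier arguments compactify, estimate singular support along a
stratification of the incidence variety, and exclude the boundary by the
three-parabolics theorem \cite[Theorem~A.2.1]{AIMV26}.

We avoid the boundary by expressing the microlocal multiplicity as
compactly supported cohomology, which commutes with nonproper direct images.
We write down normal slices $\Sigma_f$ and $\Sigma_g$ at the points attached
to $\psi$ and to its translate. Each is a vector space contracted by $h$,
so the multiplicity is computed on a closed half-space $\Sigma_a^+$. The
part of the correspondence defining $I$ that lies over $\Sigma_g^+$ is a
copy of $\Sigma_f^+$. Hence
\begin{equation}\label{eq:intro}
 R\Gamma_c(\Sigma_g^+,IC)\simeq R\Gamma_c(\Sigma_f^+,C)
\end{equation}
for every complex $C$. For perverse $C$ the right side lies in one degree.
This rules out cancellation and gives a multiplicity formula with
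nonnegative terms (Proposition~\ref{prop:multiplicity}), from which both
inclusions follow.

The passage to the good range comes from \cite{AIMV26}. The results we quote
for it, Propositions~\ref{prop:good}--\ref{prop:duality}, are also inputs to
Yang's proof. We do not use the known inclusion, the microstalk comparison
\cite[Lemma~4.6.2]{AIMV26}, or the three-parabolics theorem. From
\cite{Yan26} we take the ideas of continuing packet members one at a time
and of examining the separate perverse cohomology sheaves of $IC$.
Computing a microstalk on a half-space is familiar from the Fourier--Sato
transform \cite[Section~3.7]{KS90}, and Nadler--Taylor \cite{NT22} use a
$\CC^\times$-action in a similar spirit to identify the Whittaker functional
with a microstalk. Our contribution is the pair of slices and the resulting
proof of \eqref{eq:intro}.

\section{Results used from ABV and AIMV}

\subsection{ABV spaces and packets}

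Let $\lambda\in\vfg$ be semisimple, and let $\vfg_n(\lambda)$ be the
$n$-eigenspace of $\ad\lambda$. The map $\exp(2\pi i\,\cdot)$ is constant on
the canonical flat
$\cF(\lambda)=\lambda+\bigoplus_{n\in\ZZ_{>0}}\vfg_n(\lambda)$. The
stabilizer $\vP(\lambda)$ of this flat in $\vG$ is connected, with Lie
algebra $\bigoplus_{n\in\ZZ_{\geq0}}\vfg_n(\lambda)$. The ABV space
\[
 \cX(\lambda)=\bigl\{(y,\Lambda):y\in\vG^\Gamma\setminus\vG,\
 \Lambda\in\vG\cdot\cF(\lambda),\ y^2=\exp(2\pi i\Lambda)\bigr\}
\]
is a smooth variety with finitely many $\vG$-orbits. A point
$(y,\cF(\lambda))$ has the open and closed neighborhood
\begin{equation}\label{eq:bundle}
 \vG\times^{Z_{\vG}(y)}\bigl(Z_{\vG}(y^2)/\vP(\lambda)\bigr).
\end{equation}
For these facts see \cite[Chapter~6, especially Propositions~6.5
and~6.16]{ABV92}.

The irreducibles $\pi\in\Pi^z(G^\Gamma)$ of infinitesimal character
$\lambda$ correspond bijectively to the simple $\vG^{\alg}$-equivariant
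perverse sheaves $P(\pi)$ on $\cX(\lambda)$. The Vogan pairing of the two
Grothendieck groups satisfies
\begin{equation}\label{eq:pairing}
 \langle\pi,P(\pi')\rangle=\pm\delta_{\pi,\pi'}
\end{equation}
\cite[Theorems~10.4 and~15.12]{ABV92}. The signs will not matter.

For an orbit $S$ and an equivariant perverse sheaf $P$, let $\chi_S(P)$ be
the multiplicity of the conormal bundle of $S$ in the characteristic cycle
of $P$. It is nonnegative and additive in exact sequences. Write
$\psi(w)=w^\zeta\bar w^{\zeta'}$ for $w\in\CC^\times$, so that
$\zeta'=\Ad(\psi(j))\zeta$, and put
\begin{equation}\label{eq:point}
 \lambda=\zeta+\tfrac12h,\qquad y=\exp(\pi i\lambda)\psi(j).
\end{equation}
If $S$ is the orbit of $(y,\cF(\lambda))\in\cX(\lambda)$, then by definition
\cite[Definition~22.6]{ABV92}
\begin{equation}\label{eq:packet}
 \Pi^z(G^\Gamma)^{\mic}_\psi=\{\pi:\chi_S(P(\pi))>0\}.
\end{equation}
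We shorten this to $\Pi_\psi$, and similarly for other parameters.

\subsection{The positive translate}

Choose a maximal torus $\vT\subset\vM_2$ with $h\in\Lie(\vT)$, and a dual
torus $H\subset M_2$. The elements $\zeta,\zeta'$ are central in $\vfm_2$,
so they too lie in $\Lie(\vT)$. Let
$\kappa=4\rho_{\fu_2}\in X^*(M_2)$ be the square of the determinant
character on $\fu_2$. As an element of $X_*(\vT)\subset\Lie(\vT)$, it
centralizes $\vfm_2$ and has positive eigenvalues on $\vfu_2$.

For $N>0$, define $\psi^N$ by $\psi^N(w)=\psi(w)(w/\bar w)^{N\kappa}$ on
$\CC^\times$, keeping the values of $\psi$ on $j$ and on $SL_2(\CC)$. It
factors through a central twist $\psi_2^N$ of $\psi_2$. We attach the
subscript $f$ to the data of $\psi$ and the subscript $g$ to those of
$\psi^N$. Thus $\lambda_g=\lambda_f+N\kappa$. Since $\kappa\in2X_*(\vT)$,
formula \eqref{eq:point} gives the same $y$ for both parameters. For
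$a\in\{f,g\}$ put
\[
 \cX_a=\cX(\lambda_a),\quad \Lambda_a=\cF(\lambda_a),\quad
 \vP_a=\vP(\lambda_a),\quad x_a=(y,\Lambda_a),\quad
 S_a=\vG\cdot x_a,\quad \chi_a=\chi_{S_a}.
\]
We fix $N$ large enough that, for all roots $\alpha$ of $\vT$ in $\vfg$,
\begin{equation}\label{eq:large}
 \alpha(\kappa)>0\quad\Longrightarrow\quad\re\alpha(\lambda_g)>0.
\end{equation}
In particular $\lambda_g$ is in the good range for $\fq_2$. Write
$\sigma^N=\sigma\otimes\CC_{N\kappa}$.

\begin{proposition}[{\cite[(4.6.1) and Remark~4.5.2]{AIMV26}}]
\label{prop:good}
We have $\Pi_{\psi_2^N}=\{\sigma^N:\sigma\in\Pi_{\psi_2}\}$. Up to sign, the
nonzero classes $R\sigma^N$ with $\sigma\in\Pi_{\psi_2}$ are exactly the
members of $\Pi_{\psi^N}$.
\end{proposition}

We allow zero classes because $R$ vanishes by definition on those strong
real forms of $M_2^\Gamma$ that are not strong real forms of $G^\Gamma$.

\subsection{Continuation and convolution}

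A coherent family for a real form assigns to each
$\nu\in\lambda_f+X^*(H)$ a virtual representation $\Theta(\nu)$ of
infinitesimal character $\nu$. It is required that
$\Theta(\nu)\otimes F=\sum_\mu\Theta(\nu+\mu)$ for every finite-dimensional
algebraic representation $F$, with $\mu$ running over the multiset of
weights of $F$.

Let $L\supset H$ be the Levi subgroup of $G$ whose coroots are those
orthogonal to $\kappa$. Then $\lambda_g-\lambda_f\in X^*(L)$, and
\eqref{eq:large} puts $\lambda_g$ in the good range for a parabolic with
Levi factor $L$. These are the hypotheses of the $L$-coherent continuation
in \cite{AIMV26}. We therefore have a homomorphism
\[
 T=T_L(\lambda_g\to\lambda_f)\colon
 K\Pi^z_{\lambda_g}(G^\Gamma)\longrightarrow K\Pi^z_{\lambda_f}(G^\Gamma),
\]
defined on each strong real form separately, such that
\begin{equation}\label{eq:T}
 T\,\Theta(\lambda_g)=\Theta(\lambda_f)
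\end{equation}
for every coherent family $\Theta$
\cite[Proposition~2.10.2 and Definition~2.10.3]{AIMV26}.

\begin{proposition}[{\cite[Propositions~2.10.4 and~2.8.4]{AIMV26}}]
\label{prop:families}
Let $V\in\Pi^{z_2}(M_2^\Gamma)$ have infinitesimal character $\lambda_g$.
There is a coherent family $\Theta_1$ for $M_1$ with
$\Theta_1(\lambda_g+\mu)=R_{\fq_2}^{\fm_1}(V\otimes\CC_\mu)$ for all
$\mu\in X^*(M_2)$. The map $R_{\fq_1}^{\fg}$ takes coherent families for
$M_1$ to coherent families for $G$.
\end{proposition}

Convolution is the functor $I=(q_g)_!q_f^*$, where $q_a\colon\cZ\to\cX_a$
are the projections from the locally closed subvariety
\[
 \cZ=\bigl\{\bigl((y',\Lambda),(y',\Lambda')\bigr)\in\cX_f\times\cX_g:
 (\Lambda,\Lambda')\in\vG\cdot(\Lambda_f,\Lambda_g)\bigr\}.
\]
All functors on sheaves are derived.

\begin{proposition}[{\cite[Theorem~3.6.3]{AIMV26}}]\label{prop:duality}
For $V\in K\Pi^z_{\lambda_g}(G^\Gamma)$ and an equivariant constructible
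complex $C$ on $\cX_f$, we have
$\langle TV,C\rangle=\langle V,IC\rangle$.
\end{proposition}

\begin{remark}
ABV spaces can be disconnected, a point raised in
\cite[Section~2.4]{Yan26}. We recall the reduction of
Proposition~\ref{prop:duality} to regular infinitesimal character, to show
that components play no role in it. Define $I_{\nu,\nu'}$ as above for any
$\nu,\nu'\in\lambda_f+X^*(H)$, and consider the identity
$\langle\Theta(\nu),C\rangle=\langle\Theta(\nu'),I_{\nu,\nu'}C\rangle$.
It is known on the whole ABV space when $\nu'$ is regular and
$\vP(\nu')\subset\vP(\nu)$ \cite[Propositions~8.8 and~16.6]{ABV92}, and when
$\nu,\nu'$ are regular and differ by a simple integral reflection
\cite[Propositions~16.13 and~17.16]{ABV92}. Composing along a reduced word
gives it for all regular pairs. Now choose regular $\nu_a$ with
$\vP(\nu_a)\subset\vP_a$. By \eqref{eq:large}, the Levi factor
$Z_{\vG}(\lambda_g)$ of $\vP_g$ fixes $\lambda_f$. So the map
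$\vP(\nu_g)\cdot\cF(\nu_f)\to\vP_g\cdot\Lambda_f$ is onto, and its fibers
are affine spaces. Hence
$I_{\nu_f,\nu_g}I_{\lambda_f,\nu_f}=I_{\lambda_g,\nu_g}I$ on Grothendieck
groups, and the identity for $(\lambda_f,\lambda_g)$ follows from those for
the other three pairs.
\end{remark}

\section{Microlocal preliminaries}

In this section a connected algebraic group acts with finitely many orbits
on a smooth complex variety $X$. Complexes are bounded and constructible for
the orbits, which form a Whitney stratification. Fix an orbit $S$ of
dimension $d$ and a point $x\in S$. A covector in $T^*_{S,x}X$ is
\emph{regular} if it is not in the closure of the conormal bundle of another
orbit. The regular covectors form a dense open subset of $T^*_{S,x}X$ that
is preserved by the stabilizer of $x$.

Let $\Sigma$ be a normal slice, that is, a smooth locally closed subvariety
through $x$ with $T_xX=T_xS\oplus T_x\Sigma$. Let $\ell$ be a holomorphic
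function on $\Sigma$ such that $\ell(x)=0$ and $d\ell_x$ is the restriction
of a regular covector. Put $\Sigma^+=\{\re\ell\geq0\}$. The normal Morse
group of a perverse sheaf $P$ lies in a single degree and has dimension
$\chi_S(P)$:
\begin{equation}\label{eq:morse}
 \bigl(R\Gamma_{\Sigma^+}(P|_\Sigma)\bigr)_x\simeq\CC^{\chi_S(P)}[d].
\end{equation}
See \cite[Part~II, Section~6.A]{GM88} and \cite[Theorem~24.8 and
(24.10)]{ABV92}, and \cite[Chapter~5]{Sch03} for the formulation by local
cohomology.

We call $(\Sigma,\ell)$ a \emph{contracting slice} if, in addition, a
one-parameter subgroup $\CC^\times$ preserves $\Sigma$, the function $\ell$
is homogeneous for it, and $(\Sigma,x)$ is equivariantly isomorphic to
$(\CC^r,0)$ with a linear action whose weights $k_1,\dots,k_r$ are all
positive. The case $r=0$ is allowed.

\begin{lemma}\label{lem:halfspace}
If $(\Sigma,\ell)$ is a contracting slice, then for every complex $C$ and
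every $k\in\ZZ$,
\[
 \dim H_c^{k-d}(\Sigma^+,C)=\chi_S(\pH^kC).
\]
\end{lemma}

\begin{proof}
First let $P$ be perverse, and let $F$ be the extension by zero of
$P|_{\Sigma^+}$ to $\Sigma$. The group $\RR_{>0}\subset\CC^\times$ preserves
$\Sigma^+$, so the cohomology sheaves of $F$ are locally constant on its
orbits. The homeomorphism $u_i\mapsto u_i|u_i|^{1/k_i-1}$ of $\CC^r$ turns
this action into ordinary dilation. The contraction principle for conic
complexes \cite[Proposition~3.7.5]{KS90} therefore gives
\[
 R\Gamma_c(\Sigma^+,P)=R\Gamma_c(\Sigma,F)\simeq R\Gamma_{\{x\}}(\Sigma,F).
\]
The dual of the last complex is
$(\DD F)_x=\bigl(R\Gamma_{\Sigma^+}\DD(P|_\Sigma)\bigr)_x$, where $\DD$ is
Verdier duality. Near $x$ the slice has codimension $d$ and is transverse to
all orbits, so there $\DD(P|_\Sigma)\simeq(\DD P)|_\Sigma[-2d]$
\cite[Proposition~5.4.13]{KS90}. The perverse sheaves $P$ and $\DD P$ have
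the same characteristic cycle. Applying \eqref{eq:morse} to $\DD P$ gives
$(\DD F)_x\simeq\CC^{\chi_S(P)}[-d]$, and so
\[
 R\Gamma_c(\Sigma^+,P)\simeq\CC^{\chi_S(P)}[d].
\]
For general $C$, it follows that the spectral sequence
$H_c^p(\Sigma^+,\pH^kC)\Rightarrow H_c^{p+k}(\Sigma^+,C)$ is concentrated in
the column $p=-d$. This proves the lemma.
\end{proof}

\section{Transition between the two slices}

Let $\fr\subset\vfg$ be the centralizer of $y^2=\exp(2\pi i\lambda_a)$. It
is the sum of the integer eigenspaces of either $\ad\lambda_a$, and it
contains $\fp_a=\Lie(\vP_a)$. From now on $\theta$ denotes the involution
$\Ad(y)$ of $\fr$. By \eqref{eq:point},
\[
 \theta h=h,\qquad\theta e=-e,\qquad\theta\lambda_f=\zeta'+\tfrac12h.
\]
The commuting elements $\lambda_f$ and $\theta\lambda_f$ define a bigrading
\[
 \fr=\bigoplus_{m,n\in\ZZ}\fr_{m,n},\qquad
 \fr_{m,n}=\{X\in\fr:[\lambda_f,X]=mX,\ [\theta\lambda_f,X]=nX\},
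\]
with $\theta\fr_{m,n}=\fr_{n,m}$ and $e\in\fr_{1,1}$.

\begin{lemma}\label{lem:bigrading}
The element $h$ acts on $\fr_{m,n}$ by $m+n$, and
\[
 \fp_f=\bigoplus_{m\geq0}\fr_{m,n},\qquad
 \fp_g=\bigoplus_{m>n}\fr_{m,n}\oplus\bigoplus_{m\geq0}\fr_{m,m}.
\]
\end{lemma}

\begin{proof}
The semisimple element $\lambda_f+\theta\lambda_f-h=\zeta+\zeta'$ has
integer eigenvalues on $\fr$. It generates the bounded group
$\psi(\RR_{>0})$, so its eigenvalues are also purely imaginary. Thus it
centralizes $\fr$. This proves the first claim and shows that
$\fr\subset\vfm_1$.

The formula for $\fp_f$ is its definition. Since
$\zeta-\zeta'=\lambda_f-\theta\lambda_f$, the weight of $\psi(S^1)$ on
$\fr_{m,n}$ is $m-n$. So $\fr_{m,n}$ lies in $\vfu_2$, in $\vfm_2$, or in
the nilradical opposite to $\vfu_2$, according as $m>n$, $m=n$, or $m<n$.
By \eqref{eq:large}, the eigenvalues of $\lambda_g$ on $\fr_{m,n}$ are then
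positive, equal to $m$, or negative, respectively.
\end{proof}

Define
\[
 \fs=\bigoplus_{m<0}\fr_{m,m}^{-\theta},\qquad
 \fv=\bigoplus_{n<m<0}\fr_{m,n},
\]
where the superscript $-\theta$ denotes the $(-1)$-eigenspace, and set
\begin{align*}
 \Sigma_g&=\{(y,\exp(u)\Lambda_g):u\in\fs\}\subset\cX_g,\\
 \Sigma_f&=\{(y,\exp(u)\exp(v)\Lambda_f):u\in\fs,\ v\in\fv\}\subset\cX_f.
\end{align*}
Choose a nondegenerate $\vG^\Gamma$-invariant symmetric bilinear form $B$ on
$\vfg$. It pairs $\fr_{m,n}$ perfectly with $\fr_{-m,-n}$. On both
$\Sigma_g$ and $\Sigma_f$ we use the function $\ell=B(e,u)$.

\begin{lemma}\label{lem:slices}
The parametrizations above identify $\Sigma_g$ with $\fs$ and $\Sigma_f$
with $\fs\oplus\fv$. For $a\in\{f,g\}$, the pair $(\Sigma_a,\ell)$ is a
contracting slice to $S_a$ at $x_a$.
\end{lemma}

\begin{proof}
Put $\fc_g=\bigoplus_{m<0}\fr_{m,m}$ and
$\fc_f=\bigoplus_{m,n<0}\fr_{m,n}=\fc_g\oplus\fv\oplus\theta\fv$.

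\emph{Coordinates.} The subalgebra $\fc_g\supset\fs$ lies in the nilradical
opposite to $\fp_g$ in $\fr$, and the semidirect product $\fc_g\ltimes\fv$
lies in the nilradical opposite to $\fp_f$. Each parametrization is
therefore a closed embedding into the big cell of the fiber
$Z_{\vG}(y^2)/\vP_a$ of \eqref{eq:bundle}.

\emph{Transversality.} By \eqref{eq:bundle}, the normal space to $S_a$ at
$x_a$ is $\fr/(\fr^\theta+\fp_a)$. The denominator contains $\theta\fp_a$,
and Lemma~\ref{lem:bigrading} shows that $\fc_a$ is a $\theta$-stable
complement to $\fp_a+\theta\fp_a$ in $\fr$. So the normal space is
$\fc_a/\fc_a^\theta$. Since
\[
 \fc_g=\fc_g^\theta\oplus\fs,\qquad
 \fc_f=\fc_f^\theta\oplus\fs\oplus\fv,
\]
each $\Sigma_a$ is a normal slice.

\emph{Regularity} (compare \cite[Proposition~22.9]{ABV92}). Put
$\fc_g^+=\bigoplus_{m>0}\fr_{m,m}$ and
$\fc_f^+=\bigoplus_{m,n>0}\fr_{m,n}$. The form $B$ identifies the conormal
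space at $x_a$ with $(\fc_a^+)^{-\theta}$. This space contains $e$, and $e$
restricts to $d\ell_{x_a}$ because $B(e,\fv)=0$. The algebras
$\fb_a=\fp_a\cap\theta\fp_a$ are $\fb_g=\bigoplus_{m\geq0}\fr_{m,m}$ and
$\fb_f=\bigoplus_{m,n\geq0}\fr_{m,n}$. By Lemma~\ref{lem:bigrading} and
$\mathfrak{sl}_2$-theory, $\ad e\colon\fr_{m,n}\to\fr_{m+1,n+1}$ is onto
when $m+n\geq0$. Hence $[\fb_a,e]=\fc_a^+$, and $\theta e=-e$ gives
$[\fb_a^\theta,e]=(\fc_a^+)^{-\theta}$. Now $\fb_a^\theta$ is the Lie
algebra of the stabilizer of $x_a$. The orbit of $e$ under this stabilizer
is thus open in the conormal space. It meets the regular locus, so $e$ is
regular.

\emph{Contraction.} The one-parameter subgroup $t\mapsto t^{-h}$ fixes $y$
and $\Lambda_a$. It acts on the coordinates $u,v$ by the adjoint action,
with weights $-(m+n)>0$, and it multiplies $\ell$ by $t^2$.
\end{proof}

\begin{proposition}\label{prop:transition}
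For every complex $C$ on $\cX_f$, we have
$R\Gamma_c(\Sigma_g^+,IC)\simeq R\Gamma_c(\Sigma_f^+,C)$.
\end{proposition}

\begin{proof}
Let $U=\exp\bigl(\bigoplus_{m>n}\fr_{m,n}\bigr)$, a normal subgroup of the
connected group $\vP_g$. Lemma~\ref{lem:bigrading} gives
$\vP_g=U\,(\vP_g\cap\vP_f)$. Writing $U$ as a product of root subgroups,
with those of $\fv$ first, gives $U=\exp(\fv)\,(U\cap\vP_f)$. Therefore
\[
 \vP_g\cdot\Lambda_f=\exp(\fv)\cdot\Lambda_f.
\]
By the definition of $\cZ$, the points of $\cX_f$ related to
$(y,\exp(u)\Lambda_g)$ are the points $(y,\exp(u)p\Lambda_f)$ with
$p\in\vP_g$. These are exactly the points $(y,\exp(u)\exp(v)\Lambda_f)$ with
$v\in\fv$. In other words, $q_g^{-1}(\Sigma_g)$ is the graph of the
projection $\Sigma_f\to\Sigma_g$, $(u,v)\mapsto u$. This projection
preserves $\ell$, so $q_f$ maps $q_g^{-1}(\Sigma_g^+)$ homeomorphically onto
$\Sigma_f^+$. Base change for $(q_g)_!$ now gives
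\[
 R\Gamma_c\bigl(\Sigma_g^+,(q_g)_!q_f^*C\bigr)
 \simeq R\Gamma_c\bigl(q_g^{-1}(\Sigma_g^+),q_f^*C\bigr)
 \simeq R\Gamma_c(\Sigma_f^+,C).\qedhere
\]
\end{proof}

\section{Coherent continuation of the packet}

\begin{proposition}\label{prop:multiplicity}
For every $\pi\in\Pi^z(G^\Gamma)$ of infinitesimal character $\lambda_f$,
\begin{equation}\label{eq:multiplicity}
 \chi_f(P(\pi))
 =\sum_{\tau\in\Pi_{\psi^N}}\bigl|[T\tau:\pi]\bigr|\;\chi_g(P(\tau)).
\end{equation}
Consequently $\Pi_\psi=[T\,\Pi_{\psi^N}]$.
\end{proposition}

\begin{proof}
Put $P=P(\pi)$, $d_a=\dim S_a$, and $k_0=d_g-d_f$.
Lemma~\ref{lem:halfspace} applies to both slices by
Lemma~\ref{lem:slices}. Together with Proposition~\ref{prop:transition}, it
gives
\[
 \chi_g(\pH^kIP)
 =\dim H_c^{k-d_g}(\Sigma_g^+,IP)
 =\dim H_c^{k-d_g}(\Sigma_f^+,P)
 =\begin{cases}\chi_f(P),&k=k_0,\\0,&k\neq k_0.\end{cases}
\]
Let $n_{k,\tau}\geq0$ be the Jordan--H\"older multiplicity of $P(\tau)$ in
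$\pH^kIP$. By additivity and \eqref{eq:packet}, the left side is
\[
 \sum_{\tau\in\Pi_{\psi^N}}n_{k,\tau}\,\chi_g(P(\tau)),
\]
and each $\chi_g(P(\tau))$ in this sum is positive. So for
$\tau\in\Pi_{\psi^N}$ we have $n_{k,\tau}=0$ unless $k=k_0$. For such
$\tau$, \eqref{eq:pairing} and Proposition~\ref{prop:duality} give
\[
 \bigl|[T\tau:\pi]\bigr|
 =|\langle T\tau,P\rangle|
 =|\langle\tau,IP\rangle|
 =\Bigl|\sum_k(-1)^kn_{k,\tau}\Bigr|
 =n_{k_0,\tau}.
\]
The case $k=k_0$ is now \eqref{eq:multiplicity}. Its left side is positive
exactly when $\pi\in\Pi_\psi$. Its right side is positive exactly when
$\pi\in[T\tau]$ for some $\tau\in\Pi_{\psi^N}$.
\end{proof}

\section{Proof of the equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma\in\Pi_{\psi_2}$. Proposition~\ref{prop:families}, applied to
$V=\sigma^N$, provides a coherent family $\Theta=R_{\fq_1}^{\fg}\Theta_1$
with $\Theta(\lambda_g+\mu)=R(\sigma^N\otimes\CC_\mu)$ for
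$\mu\in X^*(M_2)$. Its values at $\mu=0$ and $\mu=-N\kappa$ are $R\sigma^N$
and $R\sigma$. Hence $TR\sigma^N=R\sigma$ by \eqref{eq:T}. Using
Proposition~\ref{prop:multiplicity}, then Proposition~\ref{prop:good}, and
then this identity, we obtain
\[
 \Pi_\psi
 =\bigcup_{\tau\in\Pi_{\psi^N}}[T\tau]
 =\bigcup_{\sigma\in\Pi_{\psi_2}}[TR\sigma^N]
 =\bigcup_{\sigma\in\Pi_{\psi_2}}[R\sigma].
\]
This is \eqref{eq:main}.
\end{proof}

\end{document}
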